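\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pk}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{1_{\{#1\}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vn}{\varepsilon}

\begin{document}

\title{Extremes of vector-valued Gaussian processes without double sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} D\c{e}bicki, Hashorva, Ji and Tabi\'s found the exact asymptotics of the probability that $n$ independent Gaussian processes exceed a high level at a common time. We give a short proof of both of their main theorems, the locally stationary one and the non-stationary one. A union bound gives the upper estimate, and the harmonic mean formula with Fatou's lemma gives the lower one. No double sum, comparison inequality or Piterbarg inequality is needed, and the H\"older assumption of the non-stationary theorem is removed. In one regime the published constant $1$ is correct only under a sign condition; we obtain the constant for all signs.

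\section{Introduction}

Let $\vk X(t)=(X_1(t),\ldots,X_n(t))$, $t\in[0,T]$, have independent centered Gaussian coordinates with continuous sample paths. We are concerned with the conjunction probability
\begin{equation}\label{aim}
\pk{\exists_{t\in[0,T]}\ \forall_{i=1,\ldots,n}\ X_i(t)>u},\qquad u\to\infty .
\end{equation}
For $n=1$ its asymptotics is given by the classical theorems of Pickands and Piterbarg \cite{Pic,Pit}. For general $n$, stationary coordinates were treated in \cite{DHJT14}. Locally stationary and non-stationary coordinates are the subject of Theorems 4.1 and 4.3 of D\c{e}bicki, Hashorva, Ji and Tabi\'s \cite{DHJT}.

The proofs in \cite{DHJT} use the double-sum method. They reduce to stationary processes by Gordon's inequality, and they take from \cite{Pit} both Piterbarg's inequality and an estimate for high suprema over two separate intervals. The uniform double-sum method of \cite{DHW} avoids comparison inequalities and allows dependent coordinates, but it needs a uniform local lemma and still estimates pairs of suprema. Recent treatments such as \cite{DHM,Survey} also use double sums. For a scalar stationary process, a different proof is given in \cite{AC}.

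Our proof starts from two elementary inequalities. For a bounded Borel set $E\subset\R$ with Lebesgue measure $|E|$, and for $\vn,\ell>0$,
\begin{equation}\label{sandwich}
\int_\R\frac{\ind{x\in E}}{\vn+|E|}\,dx\ \le\ \ind{E\ne\emptyset}\ \le\ \frac1\ell\int_\R\ind{E\cap[x,x+\ell]\neq\emptyset}\,dx .
\end{equation}
We take for $E$ the set of conjunction times. On the right, the integrand depends on a single short window. On the left, a bivariate normal estimate reduces it to a single short window. Since both sides are integrals, pointwise limits suffice, and a varying local structure causes no extra work. The two resulting constants agree by a monotonicity argument.

The ingredients have earlier sources. The left side of \eqref{sandwich} is a regularized form of Aldous's harmonic mean formula \cite{Ald}; a related likelihood ratio identity is used in \cite{NSY}. Discarding the distant part of a sojourn by a two-point estimate is Berman's idea \cite{Ber}. Our local lemma is the usual Pickands--Piterbarg conditioning argument, and Section 3 adapts an argument of Dieker and Yakir \cite{DY}. The closest work in method is \cite{BHS}. It establishes the harmonic mean formula for random processes and derives representations of the scalar Pickands constant, but quotes the tail asymptotics from the literature. The simplification here comes from using that formula for the lower bound only. In this way the reciprocal sojourn time never has to be shown uniformly integrable.

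One statement in \cite{DHJT} needs a correction. The hypotheses of its Theorem 4.3 allow an individual variance to increase away from the optimal point. Part iii) of that theorem is false in this situation, as we show by an example; the proof written out in \cite{DHJT} assumes that all variances decrease. A constant larger than $1$ appears for the same reason in \cite[Theorem 2.4]{DHW}. We prove part iii) with the correct constant, and all other parts as stated.

{\it The organization of the paper:} Section 2 fixes notation and states the local lemma. Section 3 concerns the Pickands constant, and Section 4 states the two theorems. Section 5 contains the proofs.

\section{Notation and preliminaries}

Operations and inequalities between vectors act on each coordinate, and $\sm{\vk x}=\sum_i x_i$. We write $\Psi$ for the standard normal tail. A {\it vector-valued Gaussian process} always has independent centered coordinates with continuous paths, so its covariances are continuous. The letter $K$ denotes a positive constant that may change from line to line. Estimates are meant for large $u$.

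We use the following standard facts.
\begin{itemize}
\item[(B)] {\it Borell's inequality} \cite{Bor}. Let $G$ be a continuous centered Gaussian process on a compact set, with variance at most $\sigma^2$. If $\pk{\max G>m}\le1/2$, then $\pk{\max G>m+x}\le e^{-x^2/(2\sigma^2)}$ for $x\ge0$.
\item[(K)] {\it Kolmogorov's criterion} \cite[Chapter 16]{Kal}. Let $Q\ni0$ be a compact interval and fix $K,a>0$. The continuous centered Gaussian processes on $Q$ with $G(0)=0$ and $\E(G(s)-G(s'))^2\le K|s-s'|^a$ form a tight family in $C(Q)$.
\item[(M)] The function $e^{x^2/2}\Psi(x)$ is decreasing, and is asymptotic to $1/(x\sqrt{2\pi})$ as $x\to\infty$.
\end{itemize}

For $\alpha\in(0,2]$, let $\vk B_\alpha$ consist of $n$ independent standard fractional Brownian motions on $\R$ with Hurst index $\alpha/2$. For $\vk C\ge\vk0$ put
$$
\vk W(s)=\sqrt2\,\vk C\vk B_\alpha(s)-\vk C^2|s|^\alpha,\qquad
\A_{\vk C}=\{s\in\R:\ \vk\eta+\vk W(s)>\vk0\},
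$$
where $\vk\eta$ has independent unit exponential coordinates and is independent of $\vk B_\alpha$. For a compact interval $Q\ni 0$ and a continuous $\vk d:Q\to\R^n$ define
$$
\HH_{\vk C\vk B_\alpha,\vk d}(Q)=\int_{\R^n}e^{-\sm{\vk w}}\,\pk{\exists_{s\in Q}\ \vk w+\vk W(s)>\vk d(s)}d\vk w,
\qquad \HH_{\vk C\vk B_\alpha}(S)=\HH_{\vk C\vk B_\alpha,\vk0}([0,S]).
$$
These are the constants of \cite{DHJT}, with $\vk w$ replaced by $-\vk w$. They are finite, since (B) gives
$\HH_{\vk C\vk B_\alpha,\vk d}(Q)\le\prod_i\E\, e^{\max_Q(W_i-d_i)}<\infty$.

Both theorems will be reduced to the following setting. Let $\vk Y$ be a vector-valued Gaussian process with unit variances on a compact interval $I$. Assume that its correlations satisfy
\begin{equation}\label{R}
K^{-1}|t-s|^{\alpha_i}\le 1-r_i(s,t)\le K|t-s|^{\alpha_i},\qquad s,t\in I,
\end{equation}
with $\alpha_i\in(0,2]$, and put $\alpha=\min_i\alpha_i$. Extend $\vk Y$ continuously to $\R$, keeping it constant on each side of $I$. The upper bound in \eqref{R} then holds on $\R$. Call $\tau\in I$ {\it regular} if, for every $i$ and some $a_i(\tau)>0$,
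$$
1-r_i(s,t)=(a_i(\tau)+o(1))|t-s|^{\alpha_i}\qquad\text{as } s,t\to\tau\text{ in }I .
$$
Fix $\gamma\in(0,\alpha]$ and levels $\vk f=\vk f(u)$ with $\vk f(u)/u\to\vk c>\vk0$. Set
$$
q=u^{-2/\gamma},\qquad p=\prod_{i=1}^n\Psi(f_i),\qquad \vk\xi(t)=\vk f\,(\vk Y(t)-\vk f),\qquad
C_i(\tau)=c_i\sqrt{a_i(\tau)}\,\ind{\alpha_i=\gamma}.
$$

\begin{prop}\label{local}
Let $Q\ni0$ be a compact interval.

a) There are $K$ and $u_0$ such that for all $u\ge u_0$, $t\in\R$ and $\vk y\in\R^n$,
$$
\pk{\exists_{s\in Q}\ \vk\xi(t+qs)>\vk y}\le Kp\,e^{-\sm{\vk y}} .
$$

b) Let $t_u\to\tau$, where $\tau$ is regular and $t_u+qQ\subset I$, and let $\vk d_u\to\vk d$ in $C(Q,\R^n)$. Put $\vk C=\vk C(\tau)$ and $A_u=\{s\in Q:\vk\xi(t_u+qs)>\vk d_u(s)\}$. Then
\begin{equation}\label{hit}
p^{-1}\pk{A_u\ne\emptyset}\to\HH_{\vk C\vk B_\alpha,\vk d}(Q).
\end{equation}
If $\vk d$ is constant, this limit equals $e^{-\sm{\vk d}}\HH_{\vk C\vk B_\alpha,\vk 0}(Q)$, and for every $\vn>0$
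\begin{equation}\label{soj}
p^{-1}\,\E\,\frac{\ind{0\in A_u}}{\vn+|A_u|}\to e^{-\sm{\vk d}}\,\E\,\frac1{\vn+|\A_{\vk C}\cap Q|}.
\end{equation}
\end{prop}

\section{The generalized Pickands constant}

The next proposition shows that the constant of \cite{DHJT} exists and is positive. It also gives the form in which the constant will arise in the lower bound. For $n=1$ the formula is known; see \cite{BHS} and the references there.

\begin{prop}\label{const}
Let $\vk C\ge\vk0$, $\vk C\ne\vk0$. Then $\HH_{\vk C\vk B_\alpha}(S)/S$ is non-increasing in $S$, and
$$
\HH_{\vk C\vk B_\alpha}:=\lim_{S\to\infty}\frac{\HH_{\vk C\vk B_\alpha}(S)}S=\E\,\frac1{|\A_{\vk C}|}\in(0,\infty).
$$
\end{prop}

\section{Main results}

\subsection{Locally stationary coordinates}

Suppose that the $X_i$ have unit variances and that their correlations satisfy
\begin{equation}\label{ls}
r_i(t,t+h)=1-a_i(t)|h|^{\alpha_i}+o(|h|^{\alpha_i}),\quad h\to0,\qquad\text{and}\qquad r_i(s,t)<1,\quad s\ne t.
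\end{equation}
Here the expansion is uniform in $t\in[0,T]$, $\alpha_i\in(0,2]$, and the $a_i$ are positive and continuous. Put $\alpha=\min_i\alpha_i$ and $\vk a(t)=(a_i(t)\ind{\alpha_i=\alpha})_{i\le n}$.

\begin{theo}\label{thLS}
If \eqref{ls} holds and $\vk f(u)/u\to\vk c>\vk0$, then as $u\to\infty$
$$
\pk{\exists_{t\in[0,T]}\ \vk X(t)>\vk f(u)}\sim\int_0^T\HH_{\vk c\sqrt{\vk a(t)}\vk B_\alpha}\,dt\ \,u^{2/\alpha}\prod_{i=1}^n\Psi(f_i(u)).
$$
\end{theo}

\subsection{General non-stationary coordinates}

Let $\sigma_i^2$ and $r_i$ be the variance and the correlation function of $X_i$.

{\bf Assumption I:} The function $g(t)=\sum_i\sigma_i^{-2}(t)\in(0,\infty]$ has a unique minimizer $t_0$ in $[0,T]$.

{\bf Assumption II:} For some $a_i>0$ and $\alpha_i\in(0,2]$, we have $1-r_i(s,t)=(a_i+o(1))|t-s|^{\alpha_i}$ as $s,t\to t_0$.

{\bf Assumption III:} For some $\beta>0$ and real numbers $\underline b_i,\overline b_i$,
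$$
1-\frac{\sigma_i(t_0+t)}{\sigma_i(t_0)}=b_i(t)+o(|t|^\beta),\quad t\to0,\qquad\text{where }\ b_i(t)=\big(\underline b_i\ind{t\le0}+\overline b_i\ind{t>0}\big)|t|^\beta .
$$

Put $\alpha=\min_i\alpha_i$, $\vk a=(a_i\ind{\alpha_i=\alpha})_{i\le n}$, $c_i=1/\sigma_i(t_0)$ and
$$
\vk d(t)=\vk c^2\vk b(t),\qquad \underline\theta=\sum_ic_i^2\underline b_i,\qquad\overline\theta=\sum_ic_i^2\overline b_i .
$$
Let $\Lambda$ be $[0,\infty)$, $\R$ or $(-\infty,0]$, according as $t_0=0$, $t_0\in(0,T)$ or $t_0=T$. Write $\Lambda_M=\Lambda\cap[-M,M]$, and denote the probability \eqref{aim} by $P(u)$.

\begin{theo}\label{thNS}
Suppose that Assumptions I--III hold and that $\underline\theta,\overline\theta>0$. Let $u\to\infty$.

i) If $\alpha<\beta$, then with $\Theta=\underline\theta^{-1/\beta}\ind{t_0>0}+\overline\theta^{-1/\beta}\ind{t_0<T}$,
$$
P(u)\sim\HH_{\vk c\sqrt{\vk a}\vk B_\alpha}\,\Theta\,\Gamma\Big(\frac1\beta+1\Big)u^{\frac2\alpha-\frac2\beta}\prod_{i=1}^n\Psi(c_iu).
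$$

ii) If $\alpha=\beta$, then
$$
P(u)\sim\widehat\HH\prod_{i=1}^n\Psi(c_iu),\qquad\widehat\HH=\lim_{M\to\infty}\HH_{\vk c\sqrt{\vk a}\vk B_\alpha,\vk d}(\Lambda_M)\in[1,\infty).
$$

iii) If $\alpha>\beta$, then
$$
P(u)\sim\mathcal K\prod_{i=1}^n\Psi(c_iu),\qquad\mathcal K=\int_{\R^n}e^{-\sm{\vk w}}\ind{\exists_{s\in\Lambda}\,\vk w>\vk d(s)}\,d\vk w\in[1,\infty).
$$
Moreover, $\mathcal K=1$ if and only if $\vk b(s)\ge\vk0$ for all $s\in\Lambda$.
\end{theo}

{\bf Remarks}: a) The three choices of $\Lambda$ in ii) give the three generalized Piterbarg constants of \cite{DHJT}. Assumption IV of that paper, a H\"older bound on the increments of $\vk X$, is not required.

b) Theorem 4.3 iii) of \cite{DHJT} has $1$ in place of $\mathcal K$, with no sign condition. Here is a counterexample. Take $n=2$, $T=1/2$, $t_0=1/4$ and
$$
X_1(t)=(1+|t-t_0|)Y_1(t),\qquad X_2(t)=(1-2|t-t_0|)Y_2(t),
$$
where $Y_1,Y_2$ are independent and stationary with covariance $e^{-t^2}$. All hypotheses of \cite{DHJT} hold, with $\alpha=2$, $\beta=1$ and $\underline\theta=\overline\theta=1$. But $\vk d(s)=(-|s|,2|s|)$, so $\mathcal K=\int_\R e^{-|w|}dw=2$.

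The failure can also be checked directly. At $t_1=t_0+u^{-2}\ln2$ we have $\pk{X_1(t_1)>u}\sim2\Psi(u)$ and $\pk{X_2(t_1)>u}\sim\Psi(u)/4$. A conjunction at both $t_0$ and $t_1$ requires $X_1(t_0)>u$ and $X_2(t_1)>u$. Hence $P(u)\ge(1+\frac12-\frac14+o(1))\Psi(u)^2$.

\section{Proofs}

We begin with the only estimate that involves two distant times. It is stated in the setting of Section 2.

\begin{lem}\label{two}
Let $\gamma=\alpha$ and fix $y\in\R$. There is $K$ such that for all large $u$ and all $t,t+qs\in I$,
$$
\pk{\vk\xi(t)>y\vk1,\ \vk\xi(t+qs)>y\vk1}\le Kp\,e^{-|s|^\alpha/K}.
$$
\end{lem}

\begin{proof}
Put $\ell_i=f_i+y/f_i$, so that $\Psi(\ell_i)\le K\Psi(f_i)$ by (M). Choose $j$ with $\alpha_j=\alpha$ and write $r=r_j(t,t+qs)$. We may assume $r>-1$, since otherwise the probability is zero. By (M),
$$
\pk{Y_j(t)+Y_j(t+qs)>2\ell_j}=\Psi\Big(\ell_j\sqrt{2/(1+r)}\Big)\le\Psi(\ell_j)\,e^{-\ell_j^2(1-r)/4},
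$$
and $\ell_j^2(1-r)\ge|s|^\alpha/K$ by \eqref{R}. Each of the other coordinates contributes a factor at most $\Psi(\ell_i)$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

Put $\rho_i(s)=r_i(t,t+qs)$ and $G_i(s)=f_i\,(Y_i(t+qs)-\rho_i(s)Y_i(t))$. Then
$$
\xi_i(t+qs)=\rho_i(s)\,\xi_i(t)+Z_i(s),\qquad Z_i(s)=G_i(s)-f_i^2(1-\rho_i(s)).
$$
The process $\vk Z$ vanishes at $0$ and is independent of $\vk\xi(t)$. By (M), the density of $\xi_i(t)$ is
\begin{equation}\label{dens}
(1+o(1))\,\Psi(f_i)\,e^{-w-w^2/(2f_i^2)},
\end{equation}
where $o(1)$ depends on $u$ only. Furthermore,
\begin{equation}\label{incr}
\E(G_i(s)-G_i(s'))^2=2f_i^2\big(1-r_i(t+qs,t+qs')\big)-f_i^2(\rho_i(s)-\rho_i(s'))^2 .
\end{equation}
Since $u^2q^{\alpha_i}\le1$, \eqref{R} shows that \eqref{incr} is at most $K|s-s'|^{\alpha_i}$. It also shows that $1\le1/\rho_i\le1+Kf_i^{-2}\le2$ on $Q$. Both bounds are uniform in $t$ and in large $u$. Hence (K) and (B), applied to $G_i\ge Z_i$, give
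$$
\pk{\max\nolimits_QZ_i>x}\le Ke^{-4x},\qquad x\in\R .
$$
If $y\ge-f_i^2$ and $\rho_i(s)w+Z_i(s)>y$ for some $s\in Q$, then $w>y-K-2\max_QZ_i$. Therefore
\begin{equation}\label{dom}
\pk{\max\nolimits_Q(\rho_iw+Z_i)>y}\le K\min(1,e^{2(w-y)}),\qquad w\in\R,\ y\ge-f_i^2 .
\end{equation}

a) Integrating \eqref{dom} against \eqref{dens} gives $\pk{\max_{s\in Q}\xi_i(t+qs)>y}\le K\Psi(f_i)e^{-y}$. For $y<-f_i^2$ this bound is trivial, because $\Psi(f_i)e^{f_i^2}\ge1$ for large $u$. Now multiply over $i$.

b) Take $t=t_u$. By regularity of $\tau$, the expression \eqref{incr} tends to $2C_i^2|s-s'|^\alpha$, and $f_i^2(1-\rho_i(s))\to C_i^2|s|^\alpha$ uniformly on $Q$. By (K), $\vk Z$ converges weakly to $\vk W$ in $C(Q,\R^n)$.

For $\vk z\in C(Q,\R^n)$ let $A=\{s\in Q:\vk z(s)>\vk0\}$, and let $F(\vk z)$ be either $\ind{A\ne\emptyset}$ or $\ind{0\in A}/(\vn+|A|)$. With $m=\min_iz_i$, the functional $F$ is continuous at $\vk z$ whenever
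$$
\max\nolimits_Qm\ne0,\qquad m(0)\ne0,\qquad|\{m=0\}|=0 .
$$
For any $\vk z$, these conditions hold at $\vk z+h\vk1$ for all but countably many $h\in\R$. By Fubini's theorem, for almost every $\vk w$, the functional $F$ is a.s.\ continuous at $\vk w+\vk W-\vk d$. Conditioning on $\vk\xi(t_u)=\vk w$, we obtain
\begin{align*}
p^{-1}\,\E F\big(\vk\xi(t_u+q\,\cdot)-\vk d_u\big)
&=(1+o(1))\int_{\R^n}e^{-\sm{\vk w}-\sm{\vk w^2/(2\vk f^2)}}\,\E F(\vk\rho\vk w+\vk Z-\vk d_u)\,d\vk w\\
&\to\int_{\R^n}e^{-\sm{\vk w}}\,\E F(\vk w+\vk W-\vk d)\,d\vk w .
\end{align*}
Dominated convergence applies: the $\vk d_u$ are uniformly bounded, so \eqref{dom} bounds the integrand by $K\prod_ie^{-|w_i|}$.

The first choice of $F$ gives \eqref{hit}. For constant $\vk d$, translating $\vk w$ produces the factor $e^{-\sm{\vk d}}$. The second choice of $F$ then restricts the integral to $\vk w>\vk0$, where $e^{-\sm{\vk w}}$ is the density of $\vk\eta$. This gives \eqref{soj}. \qed

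\subsection{Proof of Proposition \ref{const}}

Define a measure $\mu$ on $C(\R,\R^n)$ by
$$
\int\Phi\,d\mu=\int_{\R^n} e^{-\sm{\vk w}}\,\E\Phi(\vk w+\vk W)\,d\vk w,\qquad\Phi\ge0 .
$$
This measure is invariant under time shifts. The fact is well known (compare \cite{KSH,DY}), and we include the argument. Translating $\vk w$ by $\vk W(t)$ gives
$$
\int e^{-\sm{\vk w}}\,\E\Phi(\vk w+\vk W(t+\cdot))\,d\vk w
=\int e^{-\sm{\vk w}}\,\E\Big[e^{\sm{\vk W(t)}}\,\Phi\big(\vk w+\vk W(t+\cdot)-\vk W(t)\big)\Big]d\vk w .
$$
The weight $e^{\sm{\vk W(t)}}$ has mean one. Tilting by it preserves covariances, and adds to the mean of $W_i(t+s)-W_i(t)$ its covariance with $W_i(t)$. The new mean is
$$
-C_i^2(|t+s|^\alpha-|t|^\alpha)+C_i^2(|t+s|^\alpha-|t|^\alpha-|s|^\alpha)=-C_i^2|s|^\alpha .
$$
So the tilted increment process has the law of $\vk W$, which proves the invariance.

For a continuous path $\vk z$, the set $A=\{s:\vk z(s)>\vk0\}$ is open. Hence, with $0/0=0$,
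$$
\ind{A\cap[0,S]\ne\emptyset}=\int_0^S\frac{\ind{t\in A}}{|A\cap[0,S]|}\,dt .
$$
Integrate with respect to $\mu$ and shift time by $t$. The restriction of $\mu$ to $\{0\in A\}$ is the law of $\vk\eta+\vk W$, so putting $t=xS$ we get
$$
\frac{\HH_{\vk C\vk B_\alpha}(S)}S=\int_0^1\E\,\frac1{|\A_{\vk C}\cap[-xS,(1-x)S]|}\,dx .
$$
The integrand is non-increasing in $S$, and the left side is finite. By dominated convergence the limit is $\E(1/|\A_{\vk C}|)<\infty$.

For positivity, choose $j$ with $C_j>0$. Then $\pk{s\in\A_{\vk C}}\le\E\,e^{(\eta_j+W_j(s))/2}=2e^{-C_j^2|s|^\alpha/4}$, which is integrable in $s$. Thus $|\A_{\vk C}|<\infty$ a.s. \qed

\subsection{Proof of Theorem \ref{thLS}}

We prove a slightly more general statement, which will also cover Theorem \ref{thNS} i).

\begin{lem}\label{long}
In the setting of Section 2 let $\gamma=\alpha$, and let $J$ be a compact interval of positive length. Suppose that $v=v(u)>0$ satisfies $vJ\subset I$, $v\to v_0$ and $h:=q/v\to0$. Suppose also that all points of $v_0J$ are regular and that $\vk C_x:=\vk C(v_0x)$ is continuous in $x\in J$. If $\vk d_u\to\vk d$ in $C(J,\R^n)$, then
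$$
\frac hp\,\pk{\exists_{x\in J}\ \vk\xi(vx)>\vk d_u(x)}\to\int_Je^{-\sm{\vk d(x)}}\,\HH_{\vk C_x\vk B_\alpha}\,dx\in(0,\infty).
$$
\end{lem}

\begin{proof}
Let $E=\{x\in J:\vk\xi(vx)>\vk d_u(x)\}$. Note that $v(x+hs)=vx+qs$. If $x$ is interior to $J$, then $\vk d_u(x+hs)\to\vk d(x)$ uniformly for bounded $s$. So Proposition \ref{local} b) applies with $t_u=vx$ and the constant limit $\vk d(x)$.

{\it Upper bound.} The right inequality in \eqref{sandwich}, with $\ell=Sh$, gives
$$
\frac hp\,\pk{E\ne\emptyset}\le\frac1S\int_\R p^{-1}\,\pk{E\cap[x,x+Sh]\ne\emptyset}dx .
$$
The integrand is bounded by Proposition \ref{local} a), and it vanishes at distance more than $Sh$ from $J$. By \eqref{hit} and dominated convergence,
$$
\limsup_{u\to\infty}\frac hp\,\pk{E\ne\emptyset}\le\int_Je^{-\sm{\vk d(x)}}\,\frac{\HH_{\vk C_x\vk B_\alpha}(S)}S\,dx<\infty .
$$
By Proposition \ref{const}, the right side decreases to the asserted integral as $S\to\infty$, and that integral is positive.

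{\it Lower bound.} Put $L=|E|/h$ and $L_x=|E\cap[x-Sh,x+Sh]|/h$. The left inequality in \eqref{sandwich}, with $\vn h$ in place of $\vn$, gives
$$
h\,\ind{E\ne\emptyset}\ge\int_J\frac{\ind{x\in E}}{\vn+L}\,dx\ge\int_J\ind{x\in E}\Big(\frac1{\vn+L_x}-\frac{L-L_x}{\vn^2}\Big)dx .
$$
By Lemma \ref{two},
$$
\E\big[\ind{x\in E}(L-L_x)\big]=\int_{|s|>S}\pk{x\in E,\ x+hs\in E}ds\le p\,R(S),
$$
where $R(S)=K\int_{|s|>S}e^{-|s|^\alpha/K}ds\to0$ as $S\to\infty$. Now use Fatou's lemma and \eqref{soj} with $Q=[-S,S]$, and bound $|\A_{\vk C_x}\cap Q|$ by $|\A_{\vk C_x}|$. This yields
$$
\liminf_{u\to\infty}\frac hp\,\pk{E\ne\emptyset}\ge\int_Je^{-\sm{\vk d(x)}}\,\E\,\frac1{\vn+|\A_{\vk C_x}|}\,dx-\frac{|J|\,R(S)}{\vn^2}.
$$
Let $S\to\infty$ and then $\vn\downarrow0$. Monotone convergence and Proposition \ref{const} complete the proof.
\end{proof}

Under \eqref{ls} every point of $[0,T]$ is regular for $\vk Y=\vk X$. Condition \eqref{R} holds for small $|t-s|$ by the uniform expansion. It holds for the remaining pairs by compactness, because $r_i$ is continuous and less than $1$ there. Theorem \ref{thLS} is now Lemma \ref{long} with $I=J=[0,T]$, $v=1$ and $\vk d_u=\vk0$. \qed

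\subsection{Proof of Theorem \ref{thNS}}

Translate time so that the minimizer of $g$ is $0$, keeping $\Lambda$ as defined above. The time interval becomes $\mathcal T=[-t_0,T-t_0]$. Put $\theta=\min(\underline\theta,\overline\theta)$. By Assumption III,
$$
\delta_i(t):=c_i^2\Big(\frac{\sigma_i(0)}{\sigma_i(t)}-1\Big)=d_i(t)+o(|t|^\beta),\qquad t\to0 .
$$
Choose $I=\mathcal T\cap[-\zeta,\zeta]$ with $\zeta>0$ so small that on $I$ the $\sigma_i$ are positive, the processes $Y_i=X_i/\sigma_i$ satisfy \eqref{R}, and
\begin{equation}\label{err}
|\delta_i(t)-d_i(t)|\le\theta|t|^\beta/(4n).
\end{equation}
This is possible by Assumptions II and III, and the point $0$ is regular. Take
$$
\vk f=\vk cu,\qquad\gamma=\min(\alpha,\beta),\qquad v=u^{-2/\beta}\ge q,\qquad\vk d_u(x)=u^2\vk\delta(vx).
$$
For $vx\in I$, the inequality $\vk X(vx)>u\vk1$ is the same as $\vk\xi(vx)>\vk d_u(x)$. Also $\vk d_u\to\vk d$ uniformly on each $\Lambda_M$. We split $\mathcal T$ into three parts.

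{\it The main part $v\Lambda_M$.} Apply Lemma \ref{long} with $v_0=0$ if $\alpha<\beta$. If $\alpha\ge\beta$, then $v=q$ and we apply \eqref{hit} with $t_u=0$. We get
\begin{equation}\label{core}
\frac q{vp}\,\pk{\exists_{t\in v\Lambda_M}\ \vk X(t)>u\vk1}\to\kappa_M:=
\begin{cases}
\HH_{\vk c\sqrt{\vk a}\vk B_\alpha}\int_{\Lambda_M}e^{-\sm{\vk d(x)}}dx,&\alpha<\beta,\\[2pt]
\HH_{\vk c\sqrt{\vk a}\vk B_\alpha,\vk d}(\Lambda_M),&\alpha=\beta,\\[2pt]
\HH_{\vk0,\vk d}(\Lambda_M),&\alpha>\beta .
\end{cases}
\end{equation}
In the last case $\vk C(0)=\vk0$, so $\vk W=\vk0$.

{\it The rest of $I$.} As the integer $k$ tends to $\pm\infty$, we have $d_i(x)=d_i(k)+o(|k|^\beta)$ uniformly in $x\in[k,k+1]$. By \eqref{err} there is therefore $k_0$, independent of $u$, such that
$$
d_{u,i}(x)\ge y_i(k):=d_i(k)-\theta|k|^\beta/(2n)\qquad\text{for } |k|\ge k_0,\ x\in[k,k+1],\ vx\in I .
$$
Here $\sm{\vk y(k)}\ge\theta|k|^\beta/2$. The interval $[vk,v(k+1)]$ is covered by at most $2v/q$ intervals of length $q$. For integer $M\ge k_0$, Proposition \ref{local} a) gives
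\begin{equation}\label{tail}
\frac q{vp}\,\pk{\exists_{t\in I\setminus v\Lambda_M}\ \vk X(t)>u\vk1}\le\vn_M:=K\sum_{|k|\ge M}e^{-\theta|k|^\beta/2}.
\end{equation}

{\it The complement of $I$.} The weights $\lambda_i(t)=\min(\sigma_i^{-2}(t),2g(0))$ are positive and continuous on $\mathcal T$, even where a variance vanishes. Their sum satisfies $\lambda(t)\ge\min(g(t),2g(0))>g(0)$ for $t\ne0$. By compactness, $\lambda\ge g_1$ on the closure of $\mathcal T\setminus I$, for some $g_1>g(0)$. On that set the continuous Gaussian process $V=\sum_i\lambda_iX_i/\lambda$ has variance at most $1/\lambda\le1/g_1$, and $\vk X(t)>u\vk1$ implies $V(t)>u$. By (B), for some $m$,
\begin{equation}\label{out}
\pk{\exists_{t\in\mathcal T\setminus I}\ \vk X(t)>u\vk1}\le e^{-g_1(u-m)^2/2}=o(p),
\end{equation}
since $\ln p\sim-g(0)u^2/2$.

Combining \eqref{core}--\eqref{out}, we find for every integer $M\ge k_0$ that
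$$
\kappa_M\le\liminf_{u\to\infty}\frac{qP(u)}{vp}\le\limsup_{u\to\infty}\frac{qP(u)}{vp}\le\kappa_M+\vn_M<\infty .
$$
Since $\kappa_M$ is non-decreasing and $\vn_M\to0$, the limit $\kappa=\lim_M\kappa_M$ is finite and $qP(u)/(vp)\to\kappa$.

In case i) we have $v/q=u^{2/\alpha-2/\beta}$ and $\int_\Lambda e^{-\sm{\vk d(x)}}dx=\Theta\,\Gamma(1/\beta+1)$, which gives the claim. In cases ii) and iii) we have $v=q$, and $\kappa$ equals $\widehat\HH$ and $\mathcal K$ respectively. Both are at least $1$, because $s=0$ contributes the orthant $\{\vk w>\vk0\}$, which has mass $1$.

Finally, if $\vk d\ge\vk0$ on $\Lambda$, this orthant contains every orthant $\{\vk w>\vk d(s)\}$, so $\mathcal K=1$. If $d_i(s)<0$ for some $i$ and some $s\in\Lambda$, then $\{\vk w>\vk d(s)\}$ has positive mass outside it, so $\mathcal K>1$. \qed

\begin{thebibliography}{99}

\bibitem{AC} J.M.P. Albin and H. Choi. A new proof of an old result by Pickands. {\it Electron. Commun. Probab.} 15 (2010), 339--345.

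\bibitem{Ald} D. Aldous. {\it Probability Approximations via the Poisson Clumping Heuristic}. Springer, 1989.

\bibitem{Ber} S.M. Berman. Sojourns and extremes of stationary processes. {\it Ann. Probab.} 10 (1982), 1--46.

\bibitem{BHS} K. Bisewski, E. Hashorva and G. Shevchenko. The harmonic mean formula for random processes. arXiv:2106.11707.

\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space. {\it Invent. Math.} 30 (1975), 207--216.

\bibitem{DHJT14} K. D\c{e}bicki, E. Hashorva, L. Ji and K. Tabi\'s. On the probability of conjunctions of stationary Gaussian processes. arXiv:1312.7129.

\bibitem{DHJT} K. D\c{e}bicki, E. Hashorva, L. Ji and K. Tabi\'s. Extremes of vector-valued Gaussian processes: exact asymptotics. arXiv:1505.06461.

\bibitem{DHM} K. D\c{e}bicki, E. Hashorva and Z. Michna. Sojourns of vector-valued stationary Gaussian random fields. arXiv:2510.06930.

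\bibitem{DHW} K. D\c{e}bicki, E. Hashorva and L. Wang. Extremes of vector-valued Gaussian processes. arXiv:1911.06350.

\bibitem{DY} A.B. Dieker and B. Yakir. On asymptotic constants in the theory of extremes for Gaussian processes. {\it Bernoulli} 20 (2014), 1600--1619.

\bibitem{Survey} Exact asymptotics for Gaussian extremes: scalar methods and vector extensions. Preprint, arXiv:2612.45775.

\bibitem{KSH} Z. Kabluchko, M. Schlather and L. de Haan. Stationary max-stable fields associated to negative definite functions. {\it Ann. Probab.} 37 (2009), 2042--2065.

\bibitem{Kal} O. Kallenberg. {\it Foundations of Modern Probability}, 2nd edition. Springer, 2002.

\bibitem{NSY} Y. Nardi, D.O. Siegmund and B. Yakir. The distribution of maxima of approximately Gaussian random fields. {\it Ann. Statist.} 36 (2008), 1375--1403.

\bibitem{Pic} J. Pickands III. Upcrossing probabilities for stationary Gaussian processes. {\it Trans. Amer. Math. Soc.} 145 (1969), 51--73.

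\bibitem{Pit} V.I. Piterbarg. {\it Asymptotic Methods in the Theory of Gaussian Processes and Fields}. American Mathematical Society, 1996.

\end{thebibliography}
\end{document}
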